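\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection.}{12pt}{}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

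\begin{document}

\begin{center}
{\Large The stable range for the Betti numbers of moduli spaces\\[2pt] of sheaves on del Pezzo surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{\normalfont\textsc{Abstract.}}
{\small For every del Pezzo surface with its anticanonical polarization and every Chern character $v$ of rank at least two, we determine exactly which intersection Betti numbers of the moduli space of semistable sheaves have reached their stable value. Apart from spaces of dimension at most one, the $2N$th has done so if and only if $\chi(G,v)\le -N$ for all exceptional bundles $G$ with $0\le\mu(G)-\mu(v)\le K^2$. On an arbitrary rational surface with $K\cdot H<0$, we give an explicit bound for stabilization which is linear in the rank. No coprimality is assumed.}

\section{Introduction}

Let $X$ be a smooth complex projective rational surface with canonical class $K$ and topological Euler number $e$, and let $H$ be an ample divisor with $K\cdot H<0$. Let $v\in K(X)$ have rank $r\ge2$ and Chern classes $c_1,c_2$. Its slope is $\mu=c_1\cdot H/r$, and its discriminant $\Delta$ is defined by $c_2=r\Delta+\frac{r-1}{2r}c_1^2$. We write $M(v)$ for the moduli space of Gieseker semistable sheaves of class $v$, and $Ib_i(M(v))$ for its intersection Betti numbers. If $r$ and $c_1\cdot H$ are coprime, then $M(v)$ is smooth and these are the usual Betti numbers. The stable Betti numbers are defined by
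\[ \sum_{N\ge0} b^\infty_{2N}\,q^N=(1-q)\prod_{k\ge1}(1-q^k)^{-e}. \]
We say that \emph{$2N$ is in the stable range of $v$} if there is a stable sheaf of class $v$ and $Ib_{2N}(M(v))=b^\infty_{2N}$.

For $X=\PP^2$ and $c_1$ of degree $a$ coprime to $r$, Mandal \cite{Man} proved that $2N$ is in the stable range when
\begin{equation}\label{mandal}
c_2\ge N+\left\lfloor \tfrac{r-1}{2r}a^2+\tfrac12(r^2+1)\right\rfloor .
\end{equation}
We replace this sufficient condition by a necessary and sufficient one, remove the coprimality assumption, and extend the result to all del Pezzo surfaces.

A bundle $G$ is \emph{exceptional} if $\Ext^*(G,G)=\mathbb C$. We say that $G$ is \emph{in the window} if $\mu\le\mu(G)\le\mu-K\cdot H$, and we put
\[ h(v)=\inf\{-\chi(G,v) : G \text{ is an exceptional bundle in the window}\}. \]

\medskip\noindent\textbf{Theorem} (Theorem \ref{main})\textbf{.} \textit{Let $X$ be a del Pezzo surface, let $H=-K$, and assume that $\Delta>\frac12$. Then $2N$ is in the stable range of $v$ if and only if $N\le h(v)$.}

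\medskip
The assumption on $\Delta$ says only that the expected dimension of $M(v)$ is at least two. The remaining case is trivial. For $N\ge r/2$ it is enough to test line bundles (Corollary \ref{linear}). The condition then reads $c_2\ge N+C$, where the integer
\[ C=c_2+\max\{\chi(L,v): L\text{ is a line bundle in the window}\} \]
does not depend on $c_2$.

The method also applies to other surfaces and polarizations. Put
\[ \delta=1+\frac18\left(\frac{(K\cdot H)^2}{H^2}-K^2\right). \]

\noindent\textbf{Theorem} (Theorem \ref{uniform})\textbf{.} \textit{On any rational surface with $K\cdot H<0$, if $c_2\ge N+\left\lfloor\frac{r-1}{2r}c_1^2+r\delta\right\rfloor$, then $2N$ is in the stable range of $v$.}

\medskip
On $\PP^2$ we have $\delta=1$, so this replaces $\frac12(r^2+1)$ by $r$ in \eqref{mandal}. In Theorem \ref{other} we show that $c_2\ge N+C$ is again the exact condition for explicitly large $N$, if $H$ is generic and $X$ has a ruling with fiber class $F$ such that $(K+F)\cdot H\le0$. For a general pair $(X,H)$ we do not determine the exact range in all degrees.

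In rank one, the Betti numbers were found by Ellingsrud and Str\o mme \cite{ES87} for the plane and by G\"ottsche \cite{Got} in general. In higher rank on the plane they were computed by Yoshioka \cite{Yos} and Manschot \cite{Ma11,Ma17}, and intersection Betti numbers were studied by Manschot and Mozgovoy \cite{MM}. Coskun and Woolf \cite{CW} proved stabilization on rational surfaces with $K\cdot H<0$ in the absence of strictly semistable sheaves. The bound \eqref{mandal} comes from estimating their generating functions. For one-dimensional sheaves, effective results are due to Yuan \cite{Yuan}, Pi and Shen \cite{PS}, and Pi, Shen, Si and Zhang \cite{PSSZ}.

On the plane, the case $N=0$ of our first theorem is the existence theorem of Dr\'ezet and Le Potier \cite{DLP}; see \cite{CH,LZ} for existence theorems on other rational surfaces. The case $N=1$ corresponds to Dr\'ezet's computation of the Picard group \cite{Dre}. Thus the exceptional bundles that govern $b_0$ and $b_2$ govern every degree.

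We do not use generating functions. We show that tautological classes are independent on a Quot scheme, and carry this over to $M(v)$ through a smooth stack modeled on the prioritary sheaves of Hirschowitz--Laszlo \cite{HiL} and Walter \cite{Wal}. The main work is to bound the codimension of the unstable locus in terms of exceptional bundles.

\paragraph{Organization of the paper.} Section \ref{s2} reduces the problem to finding the first relation among tautological classes. Section \ref{s3} treats Quot schemes. In Section \ref{s4} we estimate the codimension of the unstable locus on any rational surface, and in Section \ref{s5} we sharpen the estimate on del Pezzo surfaces. Section \ref{s6} contains the main theorems and examples.

\section{Preliminaries}\label{s2}

Cohomology has rational coefficients. We refer to \cite{HL} for standard facts on semistable sheaves. For a class $w\in K(X)_\QQ$ of rank $r_w>0$, put
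\[ \nu_w=\frac{c_1(w)}{r_w},\qquad \mu_w=\nu_w\cdot H,\qquad \Delta_w=\frac{\nu_w^2}{2}-\frac{\ch_2(w)}{r_w},\qquad \epsilon_w=\Delta_w-\frac12 . \]
We omit the subscript for our fixed class $v$. We also put
\[ \kappa=-K\cdot H,\qquad \xi_w=\nu_w-\nu,\qquad \eta_w=\xi_w+\tfrac12K,\qquad \phi(\xi)=-\tfrac12\,\xi\cdot(\xi+K). \]
Then $w$ is in the window if and only if $|\eta_w\cdot H|\le\kappa/2$. By Riemann--Roch,
\begin{equation}\label{RR}
-\chi(w,u)=r_wr_u\bigl(\epsilon_w+\epsilon_u+\phi(\nu_w-\nu_u)\bigr),\qquad \phi(\xi_w)=\tfrac18K^2-\tfrac12\eta_w^2 .
\end{equation}
In particular, an exceptional bundle $G$ has $\epsilon_G=-1/(2r_G^2)$. We write $h_1=c_2-C$ for the minimum of $-\chi(L,v)$ over line bundles in the window. It exists by \eqref{RR} and the Hodge index theorem.

Let $\cM$ be the stack of semistable sheaves of class $v$. Let $\cM^s\subset\cM$ and $M^s\subset M=M(v)$ be the stable loci. Since $\kappa>0$, we have $\Ext^2(E,E')=0$ for $E,E'\in\cM$, so $\cM$ is smooth.

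Let $\DD$ be the graded polynomial ring on symbols $p_k(\alpha)$ of degree $k\ge1$, depending linearly on $\alpha\in K(X)_\QQ$. Its Hilbert series is $\prod_k(1-q^k)^{-e}$. A family $\cE$ of sheaves over a base $S$, with projection $\pi\colon S\times X\to S$, defines a homomorphism
\[ \DD\to H^{2*}(S),\qquad p_k(\alpha)\mapsto \ch_k\bigl(R\pi_*(\cE\otimes\alpha)\bigr). \]
By Grothendieck--Riemann--Roch, its image is the subring generated by the K\"unneth components of $\ch(\cE)$. Put $\lambda=p_1(\cO_x)$ for a point $x\in X$. Then $\dim(\DD/\lambda\DD)^N=b^\infty_{2N}$.

The next proof is the diagonal argument of Ellingsrud--Str\o mme \cite{ES93} and Beauville \cite{Bea}. It was extended to stacks of one-dimensional sheaves in \cite{KLMP}.

\begin{propn}\label{gen}
The homomorphism $\DD\to H^*(\cM)$ is surjective.
\end{propn}

\begin{proof}
Fix $m\gg0$. Let $P_k$ parameterize pairs $(E,\varphi\colon\cO(-m)^{\oplus k}\to E)$ such that $E\in\cM$ and $\varphi\neq0$ factors through no proper subsheaf with the same reduced Hilbert polynomial. This is the moduli space of stable pairs for a small stability parameter, so it is a projective scheme \cite{Wan,Lin}. It is open in the vector bundle $\pi_*\cE(m)^{\oplus k}$ over $\cM$, hence smooth. It contains all pairs for which $\varphi$ spans $H^0(E(m))$, so the codimension of its complement tends to infinity with $k$. It therefore suffices to show that $\DD\to H^*(P_k)$ is surjective.

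On $P_k\times P_k$, consider the cocone of
\[ \cO\oplus R\mathcal Hom_\pi(\cE,\cE')\to\pi_*\cE'(m)^{\oplus k},\qquad (c,g)\mapsto g\varphi-c\varphi'. \]
Since $\Ext^2$ vanishes, it is represented by a map of vector bundles $C^0\to C^1$, and $\rk C^1-\rk C^0+1=\dim P_k$. Suppose that $g\varphi=c\varphi'$ at some point. If $c=0$, then $\varphi$ factors through $\ker g$, so $g=0$. If $c\ne0$, then $\varphi'$ factors through the image of $g$, so $g$ is an isomorphism. Thus $C^0\to C^1$ drops rank exactly on the diagonal.

By Porteous' formula, $c_{\dim P_k}(C^1-C^0)$ is a combination of the components of the diagonal with positive coefficients. As a correspondence it acts invertibly on $H^*(P_k)$. Hence its K\"unneth factors span $H^*(P_k)$, and by Grothendieck--Riemann--Roch they can be taken in the image of $\DD$.
\end{proof}

In particular, $\cM$ and $M$ are irreducible when they are nonempty.

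\begin{propn}\label{IH}
Assume that $M^s\neq\emptyset$. Then the odd intersection cohomology of $M$ vanishes, and $Ib_{2N}(M)\le b^\infty_{2N}$. Equality holds if $\DD^N\to H^{2N}(\cM^s)$ is injective.
\end{propn}

\begin{proof}
Write $\cM=[R/GL_p]$, where $R$ is the smooth semistable locus in the GIT construction of $M$, and put $\overline H{}^*=H^*_{PGL_p}(R)$. The class $\lambda$ has nonzero weight for the scalars. So $H^*(\cM)=\overline H{}^*[\lambda]$ by Leray--Hirsch, and $\overline H{}^*$ is a quotient of $\DD/\lambda\DD$ by Proposition \ref{gen}. Kirwan \cite{Kir86} proved that the equivariant cohomology of a smooth semistable locus surjects onto the intersection cohomology of the quotient. Hence
\begin{equation}\label{kirwan}
Ib_i(M)\le\dim\overline H{}^i ,
\end{equation}
which gives the first two claims.

If $\DD\to H^*(\cM^s)$ is injective in degree $N$, it is injective in all lower degrees, as we see by multiplying by $\lambda$. Then $\overline H{}^{2N}$ has dimension $b^\infty_{2N}$ and injects into $H^{2N}(M^s)$. It consists of polynomials in Chern classes, so its image has pure weight $2N$. The image therefore extends to a resolution $\widetilde M\to M$ which is an isomorphism over $M^s$. By the decomposition theorem, $H^*(\widetilde M)\to H^*(M^s)$ factors through $IH^*(M)$. Thus $Ib_{2N}(M)\ge b^\infty_{2N}$.
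\end{proof}

The obstructions to stabilization are relations of Mumford's type.

\begin{propn}\label{rel}
Assume that $M^s\ne\emptyset$. Let $G$ be a slope stable exceptional bundle in the window, with $[G]\ne v$. If $G'\in\{G,G(K)\}$ has slope $\mu$, assume also that $\xi_{G'}\cdot K=0$. Then $m=-\chi(G,v)\geq 0$, and $Ib_{2N}(M)<b^\infty_{2N}$ for all $N>m$.
\end{propn}

\begin{proof}
Suppose first that $\Hom(G,E)=\Ext^2(G,E)=0$ for all $E\in\cM$. By stability and Serre duality, this holds if $G$ is in the interior of the window. Then $-R\pi_*(\cE\otimes G^\vee)$ is the class of a vector bundle of rank $m$, and its Chern class $c_{m+1}$ vanishes. By Newton's identities, this Chern class is the image of a nonzero polynomial in the $p_k(G^\vee)$. These symbols remain algebraically independent in $\DD/\lambda\DD$, which is a domain with nonzero elements of degree one. So $\DD/\lambda\DD\to\overline H{}^*$ has a nonzero kernel in every degree $N>m$, and we conclude by \eqref{kirwan}.

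At the boundary of the window, \eqref{RR} gives $\chi(G',v)=\chi(G'(-K),v)=-m$. If $\chi(G')/r_{G'}>\chi(v)/r$, the required vanishing holds for $G'$. If the opposite strict inequality holds, it holds for $G'(-K)$.

Suppose finally that $\chi(G')/r_{G'}=\chi(v)/r$. Then $\xi_{G'}\neq0$. Otherwise $v$ would be proportional to $[G']$, and a stable $E$ would have $\chi(G',E)>0$ and hence be isomorphic to $G'$. This possibility is excluded if $G'=G$. To cover both ends of the window, we read the hypothesis $[G]\ne v$ as also excluding $[G(K)]=v$; this is automatic in our applications, where $\Delta>\frac12$ or $\rk G=1$.

Choose a small $\QQ$-divisor $D$ with $D\cdot\xi_{G'}>0$. The $D$-twisted semistable sheaves form an open substack $\cM^s\subset\cM_D\subset\cM$ with a projective GIT quotient $M_D$ \cite{MW}. The morphism $M_D\to M$ is birational, so $Ib_i(M)\le Ib_i(M_D)$. The twisted Harder--Narasimhan stratification of the smooth stack $\cM$ is perfect \cite{AB,Kir84}, so $\DD\to H^*(\cM_D)$ is surjective. Since $\Hom(G',E)=\Ext^2(G',E)=0$ on $\cM_D$, the first paragraph applies to $M_D$.
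\end{proof}

\section{Tautological classes on Quot schemes}\label{s3}

In this section we construct families on which $\DD$ has no relations of small degree. The argument adapts the triangularity between Chern characters and Nakajima's cycles that is known for Hilbert schemes \cite{LS,LQW}. Rank at least two allows us to detect a class of degree $k$ with $k$ points rather than $k+1$.

Let $V$ be a vector bundle of rank $r\ge2$. Let $\mathcal K$ and $\cT$ be the universal kernel and quotient on the scheme $\Quot(V,n)$ of quotients of length $n$. Let $\Lambda$ be the universal line bundle on $B\mathbb G_m$.

\begin{propn}\label{quot}
For $N\le n$, the map $\DD^N\to H^{2N}(\Quot(V,n)\times B\mathbb G_m)$ defined by $\mathcal K\otimes\Lambda$ is injective.
\end{propn}

\begin{proof}
The image of $\lambda$ is $r\,c_1(\Lambda)$. So the image of $\DD$ contains $c_1(\Lambda)$ and the classes
\[ \tau_k(\gamma)=\pi_*\bigl(\ch_{k+2}(\cT)\,\gamma\bigr),\qquad k\ge0,\quad(k,\gamma)\ne(0,1). \]
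Here $\gamma$ runs through $1$, a basis of $H^2(X)$, and the point class. The degree of $\tau_k(\gamma)$ is $k+\operatorname{codim}\gamma$. Counting $c_1(\Lambda)$, we have $e$ classes in each positive degree. It therefore suffices to show that a nonzero homogeneous polynomial $\Pi$ of degree at most $n$ in the $\tau_k(\gamma)$ is nonzero in $H^*(\Quot(V,n))$.

\emph{Punctual cycles.} Fix a surjection $V|_U\to\cO_U^{\oplus2}$ on a dense open set $U$. For $x\in U$ and $k\ge1$, let $B_k(x)$ be the Hilbert scheme of subschemes $Z$ of length $k$ supported at $x$. It is irreducible of dimension $k-1$ \cite{Bri}, and it is a deformation retract of the Hilbert scheme $(\mathbb A^2)^{[k]}$. On the latter, $\ch_{k-1}(\cO^{[k]})$ is a nonzero multiple of the Nakajima class $\mathfrak q_k$, by \cite[Theorem 4.10]{Lehn} (see also \cite[Theorem 4.1]{LS}). So it has nonzero integral over $B_k(x)$.

Let $Y_k(x)=\PP^1\times B_k(x)$ parameterize the quotients $T$ of the form $V\to\cO^{\oplus2}\to\cO\to\cO_Z$. The spaces $H^0(T)$ form the bundle $\cO(1)\boxtimes\cO^{[k]}$. Let $Y_0(x)$ be the point of $Y_1(x)$ given by the first projection. For all $k\ge0$ we obtain
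\begin{equation}\label{punct}
\dim Y_k(x)=k,\qquad \int_{Y_k(x)}\ch_k\bigl(H^0(T)\bigr)\ne0 .
\end{equation}

\emph{The test family.} For a monomial, let $a$, $b$ and $c$ be the numbers of factors in which $\gamma$ is the point class, a divisor, and $1$, respectively. Choose a monomial $\prod_{j=1}^l\tau_{k_j}(\gamma_j)$ of $\Pi$ for which $(2a+b,\,a,\,-c)$ is lexicographically minimal. Choose smooth irreducible closed subvarieties $C_j\subset X$ of dimension $\operatorname{codim}\gamma_j$ which meet $U$, those of dimension zero being distinct.

For distinct points $x_j\in C_j\cap U$, take direct sums of quotients $T_j\in Y_{k_j}(x_j)$. Their length is $\sum\max(k_j,1)\le\deg\Pi\le n$. We make it equal to $n$ by adding further summands, indexed by $j>l$, with $k_j=0$ and with $C_j$ a new point. Compactifying and resolving this family, we get a smooth projective variety $S$ of dimension $\deg\Pi$ with morphisms
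\[ S\to\Quot(V,n),\qquad (x_j)\colon S\to\textstyle\prod C_j . \]
A general fiber of the second morphism maps birationally onto $\prod Y_{k_j}(x_j)$.

On $S\times X$, the flat family $\cT$ is supported on the graphs of the $x_j$. Its $K$-theory class is thus a sum of classes pushed forward from these graphs. By Grothendieck--Riemann--Roch,
\[ \tau_k(\gamma)=\sum_j\theta_{j,k}\;x_j^*\gamma , \]
where $\theta_{j,k}\in H^{2k}(S)$ restricts to $\ch_k(H^0(T_j))$ on a general fiber.

\emph{The integral.} Take a monomial of $\Pi$, of type $(a',b',c')$, and expand it by this formula. Each term assigns an index $j$ to each factor, and contains a class of degree $2a'+b'\ge2a+b$ pulled back from $\prod C_j$. Suppose that the integral of the term is nonzero. Since $\dim\prod C_j=2a+b$, we have $2a'+b'=2a+b$, and the integral is computed on a general fiber.

The point classes must be assigned to distinct indices with $C_j=X$. So $a'\le a$, and minimality gives $a'=a$ and $b'=b$. The divisors are then assigned bijectively to the curves. Each of the $c$ indices $j\le l$ for which $C_j$ is a point has $k_j\ge1$, so it must receive a factor, necessarily one with $\gamma=1$. Thus $c'\ge c$, and minimality gives $c'=c$. The assignment is now a bijection onto $\{1,\dots,l\}$, and for dimension reasons the factor assigned to $j$ has $k=k_j$.

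Consequently $\int_S\Pi$ is a multilinear function of the classes of the curves $C_j$. Evaluate this function at the classes dual to the divisors $\gamma_j$. Only the chosen monomial contributes, and by \eqref{punct} its contribution is nonzero. Since very ample curves span $H_2(X)$, some choice of curves gives $\int_S\Pi\ne0$.
\end{proof}

\section{Estimating the codimension of the unstable locus}\label{s4}

In this section we connect the families of Section \ref{s3} with stable sheaves. If $X\ne\PP^2$, let $F$ be the fiber class of a ruling $X\to\PP^1$. If $X=\PP^2$, let $F$ be $\frac23$ times the class of a line. In both cases $F$ is nef and $K\cdot F=-2$. For rational $\sigma\ge0$, put $H_\sigma=H+\sigma F$.

Let $u\in K(X)$ have rank at least two and $\nu_u=\nu$. Let $\cB(u)$ be the stack of torsion free sheaves $E$ of class $u$ such that
\[ \xi_A\cdot F<1\quad\text{and}\quad\xi_Q\cdot F>-1 \]
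for all nonzero subsheaves $A$ and nonzero torsion free quotients $Q$ of $E$. This is an open condition. For a ruling, it says that the degrees in the splitting of $E$ on a general fiber differ by at most one. The two inequalities exclude a nonzero map $E\to E(K)$. So $\cB(u)$ is smooth of pure dimension $-\chi(u,u)$.

For rational $0\le j<\kappa/2$, let $\cB_j(u)\subset\cB(u)$ be the open substack on which $\xi_A\cdot H<j$ and $\xi_Q\cdot H>-j$ for all $A$ and $Q$ as above of rank less than $r_u$. Thus $\cB_0(u)$ consists of the slope stable sheaves in $\cB(u)$.

\begin{defn}
A \emph{test sheaf} is a torsion free sheaf $W$, slope stable for some $H_\sigma$, which is in the window or satisfies $(\eta_W\cdot H)(\eta_W\cdot F)\le0$. We put
\begin{equation}\label{f}
f_u(W)=\chi(W,W)-\chi(W,u)=r_ur_W\bigl(\epsilon_u+\phi(\xi_W)\bigr)+r_W(r_u-2r_W)\,\epsilon_W .
\end{equation}
\end{defn}

If $(\eta\cdot H)(\eta\cdot F)\le0$, then $\eta$ is orthogonal to a nonzero nef class, so $\eta^2\le0$ by the Hodge index theorem. Also, a test sheaf is simple and has $\Ext^2(W,W)=0$, so $\chi(W,W)\le1$. The same is true of its double dual. Hence \emph{either $\epsilon_W\ge0$ or $W$ is an exceptional bundle}.

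\begin{lem}\label{codim}
The complement of $\cB_j(u)$ in $\cB(u)$ has codimension at least $\inf f_u(W)$, where $W$ runs through the test sheaves with $r_W\le r_u/2$ and $\eta_W^2\le(\kappa/2-j)^2/H^2$.
\end{lem}

\begin{proof}
Let $E$ be in the complement. Let $\sigma\ge0$ be the maximum of the numbers
\[ \frac{\xi_A\cdot H-j}{1-\xi_A\cdot F}\qquad\text{and}\qquad\frac{-\xi_Q\cdot H-j}{1+\xi_Q\cdot F} \]
over all $A$ and $Q$ of rank less than $r_u$. It exists, because one of these numbers is nonnegative, the numerators are bounded above, the denominators are positive, and both range over discrete subgroups of $\QQ$. For all $A$ and $Q$ we have
\begin{equation}\label{narrow}
\xi_A\cdot H_\sigma\le j+\sigma,\qquad\xi_Q\cdot H_\sigma\ge-(j+\sigma),
\end{equation}
with equality at least once.

Refine the Harder--Narasimhan filtration of $E$ for $H_\sigma$ to one with torsion free slope stable factors $E_1,\dots,E_l$ of nonincreasing slopes. Then $l\ge2$, and equality holds in \eqref{narrow} for $A=E_1$ or for $Q=E_l$. If $j+\sigma>0$, a factor giving equality has rank at most $r_u/2$, as we see by applying the other inequality to $E/E_1$ or to $\ker(E\to E_l)$. If $j+\sigma=0$, both give equality, and we choose the one of smaller rank.

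If the chosen factor is $E_1$, put $W=A=E_1$ and $Q=E/A$. Then $\eta_W\cdot F<0$ and $\eta_W\cdot H\ge j-\kappa/2$. If it is $E_l$, put $Q=E_l$, $A=\ker(E\to Q)$ and $W=E_l(-K)$. Then $\eta_W\cdot F>0$ and $\eta_W\cdot H\le\kappa/2-j$. In both cases, $|\eta_W\cdot H|\le\kappa/2-j$ or $(\eta_W\cdot H)(\eta_W\cdot F)\le0$. By the Hodge index theorem, $W$ is a test sheaf as in the statement. Moreover $f_u(W)=-\chi(A,Q)$, where we use Serre duality in the second case.

The $H_\sigma$-slopes of the $E_i$ differ by at most $2j+2\sigma<-K\cdot H_\sigma$. So all groups $\Ext^2$ among $A$ and $Q$ vanish. For fixed classes of $A$ and $Q$, the stack of sequences $0\to A\to E\to Q\to0$ with this vanishing has dimension
\[ -\chi(A,A)-\chi(Q,Q)-\chi(Q,A)=-\chi(u,u)-f_u(W). \]
Its morphism to the stack of sheaves is representable, and countably many such images cover the complement of $\cB_j(u)$. The lemma follows.
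\end{proof}

\begin{lem}\label{split}
There are a direct sum of line bundles $V$ of rank $r$ with $c_1(V)=c_1$, and a test line bundle $L$, with the following properties: $V\in\cB([V])$, and $n=c_2-c_2(V)$ satisfies $n\ge-\chi(L,v)$.
\end{lem}

\begin{proof}
Since $v=[V]-n[\cO_x]$, we have $n=-\chi(L,v)$ whenever $\chi(L,V)=0$. On $\PP^2$, take a sum of copies of $\cO(k)$ and $\cO(k+1)$, and take $L=\cO(k+2)$.

Suppose that $X$ is ruled and $r\nmid c_1\cdot F$. Choose $V=\bigoplus L_j$ so that the degrees $L_j\cdot F$ take two consecutive values, with $L_1\cdot F=L_2\cdot F+1$. Replacing $L_1,L_2$ by $L_1(kF),L_2(-kF)$ lowers $c_2(V)$ by $k$. So $n$ can be made arbitrarily large, and any $L$ in the window will do.

Suppose that $r\mid c_1\cdot F$. Factor the ruling through a Hirzebruch surface. Let $\Sigma$ be the pullback of a section, and let $D_i$ be the total transforms of the exceptional curves. After twisting by a line bundle, we may assume that $c_1=kF+\sum m_iD_i$ with $0\le m_i<r$. Take $L_j=\cO(k_jF+\sum_i m_{ij}D_i)$ with $m_{ij}\in\{0,1\}$, and take $L=\cO(\Sigma)$. Riemann--Roch gives $\chi(L,L_j)=0$ for all $j$. Since $\eta_L\cdot F=0$, the bundle $L$ is a test sheaf.
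\end{proof}

\begin{propn}\label{crit}
Let $N\ge0$. If $f_v(W)>N$ for every test sheaf $W$ of rank at most $r/2$, then $2N$ is in the stable range of $v$.
\end{propn}

\begin{proof}
Take $V$, $L$ and $n$ as in Lemma \ref{split}. Then $n\ge f_v(L)-1\ge N$. The family of Proposition \ref{quot} lies in an open substack $\mathcal U\subset\cB(v)$ of finite type, so $\DD^N\to H^{2N}(\mathcal U)$ is injective. By Lemma \ref{codim}, the complement of $\cB_0(v)$ in the smooth stack $\mathcal U$ has codimension greater than $N$. Hence $\DD^N$ injects into $H^{2N}(\mathcal U\cap\cB_0(v))$. Therefore $\cM^s$ is nonempty and $\DD^N$ injects into $H^{2N}(\cM^s)$. Now apply Proposition \ref{IH}.
\end{proof}

Test line bundles outside the window can often be ignored.

\begin{lem}\label{shift}
If $X=\PP^2$ or $F\cdot H\le\kappa$, then $-\chi(L,v)\ge h_1$ for every test line bundle $L$.
\end{lem}

\begin{proof}
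On $\PP^2$ every test sheaf is in the window. Otherwise $F^2=0$. Suppose that $\eta_L\cdot H>\kappa/2$ and $\eta_L\cdot F\le0$. Replacing $L$ by $L(-F)$ preserves $\eta_L\cdot F$ and adds $-2\eta_L\cdot F\geq0$ to $\eta_L^2$. By \eqref{RR}, it does not increase $-\chi(L,v)$. As $0<F\cdot H\le\kappa$, repeating this step brings $L$ into the window. The case $\eta_L\cdot H<-\kappa/2$ is symmetric.
\end{proof}

\section{Estimating Euler characteristics on del Pezzo surfaces}\label{s5}

In this section $X$ is a del Pezzo surface of degree $d=K^2$ and $H=-K$, so $\kappa=d$. Our aim is to bound $f_v(W)$ in terms of $h=h(v)$. We use the following known facts.
\begin{itemize}
\item An exceptional bundle restricts to a simple bundle on a smooth anticanonical curve \cite[Lemma 3.6]{KO}. By Atiyah's classification it is therefore slope stable, and its rank is the denominator of its slope.
\item The lattice $K^\perp\subset\Pic X$ is even and negative definite. We write $(\ ,\ )$ and $|\cdot|$ for the opposite, positive definite form and its norm.
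\item If $d=1$, then $\Pic X=\ZZ H\oplus E_8$. The Weyl group permutes the blow-downs to $\PP^2$, and every class $2H+\beta$ with $\beta\in E_8$ and $|\beta|^2=4$ is the fiber class of a ruling.
\item The lattice $E_8$ has covering radius $1$. Every class in $E_8/2E_8$ contains a vector of square $0$, $2$ or $4$, and the Weyl group is transitive on the vectors of square $4$ \cite{CS}.
\end{itemize}

Let $\xi^\perp$ denote the projection of $\xi$ to $K^\perp\otimes\QQ$. Let $\psi$ be the $d$-periodic function with $\psi(y)=y(d-y)/(2d)$ for $0\le y\le d$. Define
\begin{gather*}
\Phi(\xi)=\max_{k\in\ZZ}\phi(\xi+kK)=\psi(\xi\cdot H)+\tfrac12|\xi^\perp|^2,\\
\langle w,u\rangle=r_wr_u\bigl(\epsilon_w+\epsilon_u+\Phi(\nu_w-\nu_u)\bigr).
\end{gather*}
The function $\Phi$ is even and nonnegative, and it vanishes only on $\ZZ K$. The pairing is symmetric, is unchanged if either class is twisted by $K$, and equals $-\chi(w,u)$ if $0\le\mu_w-\mu_u\le d$. So $h$ is the infimum of $\langle G,v\rangle$ over all exceptional bundles, and $h_1$ is its minimum over all line bundles. We also note that
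\begin{equation}\label{skew}
\chi(u,w)-\chi(w,u)=r_wr_u(\mu_w-\mu_u).
\end{equation}

\begin{lem}\label{cover}
We have $h\le h_1\le r(\epsilon+\frac18)$.
\end{lem}

\begin{proof}
We need a line bundle $L$ with $\Phi(\xi_L)\le\frac58$. If $d=1$, it exists because $\psi\le\frac18$ and $E_8$ has covering radius $1$. In general, blow up $X$ to a del Pezzo surface $\widetilde X$ of degree one, with exceptional curves $D_i$. For integers $k$ and $b_i$,
\[ \phi_{\widetilde X}\Bigl(\xi+\sum b_iD_i+kK_{\widetilde X}\Bigr)=\phi(\xi+kK)+\tfrac12\sum(b_i+k)(b_i+k+1)\ge\phi(\xi+kK). \]
So $\Phi(\xi)\le\Phi_{\widetilde X}(\xi+\sum b_iD_i)$, and the claim follows from the case $d=1$.
\end{proof}

\emph{For the rest of this section we assume that $\epsilon>0$ and $h\ge0$.} We first treat a special case.

\begin{lem}\label{two}
Let $d=1$, $c\in\Pic X$ and $\Phi_c=\Phi(c/2-\nu)$. Then $h<2r(\epsilon+\Phi_c)$. If $c\cdot H$ is odd, then $h\le2r(\epsilon-\frac18+\Phi_c)$.
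\end{lem}

\begin{proof}
Choose $\rho\equiv c^\perp$ modulo $2E_8$ with $|\rho|^2\le4$. If $c\cdot H$ is even, the average of $\Phi(\xi_L)$ over the two line bundles $L=(c\pm\rho)/2$ is $\Phi_c+|\rho|^2/8$. Hence $h\le r(\epsilon+\Phi_c)$.

If $c\cdot H$ is odd and $|\rho|^2\le2$, the average over $L=(c+H\pm\rho)/2$ is at most $\Phi_c+\frac38$. Hence $0\le h\le r(\epsilon-\frac18+\Phi_c)$, which suffices.

Finally, let $c\cdot H$ be odd and $|\rho|^2=4$. If $\ell$ is the pullback of a line under a blow-down to $\PP^2$, then $|\ell^\perp|^2=8$ and $\ell\not\equiv H$ modulo $2$. So $\ell^\perp$ is congruent to a vector of square $4$, and a suitable blow-down has $\ell\equiv c$ modulo $2$. A twist of the pullback of $T_{\PP^2}$ is then an exceptional bundle $G$ with $c_1(G)=c$. It gives $h\le\langle G,v\rangle=2r(\epsilon-\frac18+\Phi_c)$.
\end{proof}

The next proposition handles the exceptional test sheaves.

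\begin{propn}\label{exc}
The class $F$ can be chosen so that $-\chi(G,v)\ge h$ for every test sheaf $G$ which is an exceptional bundle.
\end{propn}

\begin{proof}
Only bundles $G$ outside the window need to be considered. These have $\eta_G^2\le0$, so $\phi(\xi_G)\ge d/8$. Put $s=r_G$. If $s\ge2$ and $ds\ge3$, then Lemma \ref{cover} gives
\[ -\chi(G,v)\ge r\Bigl(s\epsilon+\frac{ds}8-\frac1{2s}\Bigr)\ge r\Bigl(\epsilon+\frac18\Bigr)\ge h . \]
If $s=2$ and $d=1$, move $\eta_G$ into the window by multiples of $F/2$, as in Lemma \ref{shift}. This gives a class $c\in c_1(G)+\ZZ F$ of odd degree with $\Phi(c/2-\nu)\le\phi(\xi_G)$, and Lemma \ref{two} applies. If $s=1$ and $d\ge2$, then Lemma \ref{shift} applies. So far $F$ was arbitrary.

It remains to choose $F$ for the case $s=d=1$. As $L$ runs through the line bundles, $\eta_L$ runs through a coset $z_0H+x_0+\Pic X$. We may assume that $|z_0|\le\frac12$ and that $x_0$ is shortest in its class modulo $E_8$. Then $z_0H+x_0$ corresponds to a line bundle in the window. By \eqref{RR}, it suffices to arrange that $\eta_G^2\le z_0^2-|x_0|^2$.

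Take $F=2H+\beta$, where $\beta$ is given by Lemma \ref{E8} below for $\zeta=2z_0$. Write $\eta_G\cdot H=z_0+k$. Then $k$ is a nonzero integer and $k\,(\eta_G\cdot F)\le0$. Writing $\eta_G-\frac k2F=z_0H+x$, we get $x\in x_0+\frac k2\beta+E_8$ and
\[ \eta_G^2=z_0^2-|x|^2-|k|\cdot|2z_0-(x,\beta)| . \]
This is at most $z_0^2-|x_0|^2$, by the choice of $x_0$ if $k$ is even and by Lemma \ref{E8} if $k$ is odd.
\end{proof}

\begin{lem}\label{E8}
Let $x_0\in E_8\otimes\mathbb R$ be shortest in its class modulo $E_8$, and let $\zeta\in\mathbb R$. There is $\beta\in E_8$ with $|\beta|^2=4$ such that
\[ |x|^2+|\zeta-(x,\beta)|\ge|x_0|^2\qquad\text{for all }x\in x_0+\tfrac12\beta+E_8 . \]
\end{lem}

\begin{proof}
Since we may change the sign of $\beta$, we assume that $\zeta\ge0$. Realize $E_8$ as the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum. In the orbit of $x_0$ under the affine Weyl group, take a point $e_1-y$ closest to $e_1=(1,0^7)$. Using the reflections for the roots $\pm e_i\pm e_j$ and $\frac12(1^8)$, we may assume that $y$ lies in the simplex
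\[ y_1\ge\dots\ge y_7\ge|y_8|,\qquad y_1+\dots+y_8\le1 . \]
Its vertices are $0$, the points $\frac1k(1^k,0^{8-k})$ for $k=1,\dots,6,8$, and $\frac16(1^7,-1)$. After applying an element of the Weyl group, $x_0\equiv e_1-y$ modulo $E_8$.

We will take for $\beta$ one of $\beta_1=(1,1,1,1,0^4)$, $\beta_2=(-1,1,1,-1,0^4)$ and $-\beta_2$. These are congruent modulo $2E_8$. So $x=\omega-y$ with $\omega\in e_1+\frac12\beta_1+E_8$, and $|\omega|^2$ is a positive integer. Put
\[ g(\omega)=|\omega-y|^2-|e_1-y|^2=|\omega|^2-1+2y_1-2(\omega,y). \]
It suffices to have $|\zeta+(y-\omega,\beta)|\ge-g(\omega)$ for all $\omega$.

If $|\omega|^2\ge2$, then at each vertex of the simplex $g(\omega)\ge1+2y_1-2\sqrt2\,|y|\ge0$. As $g$ is affine in $y$, we get $g(\omega)\ge0$ throughout. If $|\omega|^2=1$, then $\omega$ is supported on the first four or the last four coordinates, with entries $\pm\frac12$ and an odd number of minus signs. If one of its first three nonzero entries is negative, then $(\omega,y)\le y_1$ and $g(\omega)\ge0$. This leaves $\omega'=\frac12(1,1,1,-1,0^4)$ and $\omega''=\frac12(0^4,1,1,1,-1)$. Put
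\begin{gather*}
p=-g(\omega')=y_2+y_3-y_1-y_4,\qquad q=-g(\omega'')=y_5+y_6+y_7-y_8-2y_1,
\end{gather*}
and $b=y_1+y_2+y_3+y_4$. The inequalities of the simplex give $3p\le b\le1$ and $q\le\min(b,1-b)$. We choose $\beta$ as follows.
\[
\begin{array}{c|c|c|c}
\text{range of }\zeta&\beta&|\zeta+(y-\omega',\beta)|&|\zeta+(y-\omega'',\beta)|\\ \hline
\zeta\le q-p&\beta_1&|1-b-\zeta|&|\zeta+b|\\
q-p\le\zeta\le1-2p&\beta_2&|1-p-\zeta|&|\zeta+p|\\
1-2p\le\zeta&-\beta_2&|1-p+\zeta|&|\zeta-p|
\end{array}
\]
In each row, the third entry is at least $p$ and the fourth is at least $q$.
\end{proof}

From now on, $F$ is chosen as in Proposition \ref{exc}. The next proposition handles the test sheaves which are not exceptional.

\begin{propn}\label{key}
For every integer $s\ge1$ and every $c\in\Pic X$, we have
\[ rs\bigl(\epsilon+\Phi(c/s-\nu)\bigr)>h . \]
\end{propn}

\begin{proof}
This is clear if $h=0$. For $s=1$, the left side is $\langle\cO(c),v\rangle+r/2$. The case $s=2$, $d=1$ is Lemma \ref{two}. So assume that $h\ge1$, $s\ge2$ and $ds\ge3$.

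For rational $t$, put $u=v+t[\cO_x]$. Then $\epsilon_u=\epsilon-t/r$ and $\langle G,u\rangle=\langle G,v\rangle-t\,r_G$. Consider the conditions
\begin{equation}\label{cond}
\begin{gathered}
0\le t\le\frac h{s-1},\qquad\epsilon_u>-\frac1{8s},\\
\langle G,u\rangle\ge0\ \text{ for all exceptional bundles $G$ of rank at most $s$.}
\end{gathered}
\end{equation}
Lemma \ref{lower} below shows that they imply $\epsilon_u+\Phi(c/s-\nu)\ge0$, with equality only if both terms vanish. The conditions hold for $t=h/s$, by Lemma \ref{cover} and the definition of $h$. This proves the proposition, unless $\epsilon_u=\Phi(c/s-\nu)=0$ for $t=h/s$.

In that case $s\nu\in\Pic X$. Let $G$ be exceptional of rank $s$. Then $s\xi_G\in\Pic X$, and $\Phi(\xi_G)>0$ because $\langle G,u\rangle\ge0$. If $\xi_G\cdot H\notin d\ZZ$, then $\Phi(\xi_G)\ge\psi(1/s)\ge3/(4s^2)$. Otherwise $s\xi_G^\perp$ is a nonzero vector of the even lattice $K^\perp$, so $\Phi(\xi_G)\ge1/s^2$. In both cases $\langle G,u\rangle\ge r/(4s)$. For $G$ of smaller rank, $\langle G,u\rangle\ge h/s$. Hence \eqref{cond} still holds for a slightly larger $t$. But then $\epsilon_u+\Phi(c/s-\nu)<0$, which is a contradiction.
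\end{proof}

The remaining lemma uses the Harder--Narasimhan filtration of a generic sheaf, as in \cite{DLP,CH}.

\begin{lem}\label{lower}
Let $s\ge2$ and $ds\ge3$, and let $u=v+t[\cO_x]$ satisfy \eqref{cond}. Then for all $c\in\Pic X$ we have $\epsilon_u+\Phi(c/s-\nu)\ge0$. If equality holds, both terms vanish.
\end{lem}

\begin{proof}
Choose $k\ge1$ such that $kt$ is an integer.

\emph{Step 1: the stack $\cB_{d/3}(ku)$ is nonempty.} In Lemma \ref{split} we have $n\ge h\ge t$, by Proposition \ref{exc}. So $\cB(ku)$ contains the subsheaves of $V^{\oplus k}$ of colength $k(n-t)$. By Lemma \ref{codim}, it suffices to show that $f_{ku}(W)>0$ for all test sheaves with $r_W\le kr/2$ and $\eta_W^2\le d/36$. Such a sheaf has
\[ \phi(\xi_W)\ge\frac d9>\frac1{8s}+\frac1{2s^2}. \]
If $\epsilon_W\ge0$, then $f_{ku}(W)>0$ by \eqref{f}. If $W$ is exceptional of rank at least $s$, then $-\chi(W,u)>0$ by \eqref{RR}. If $W$ is exceptional of smaller rank, then $-\chi(W,u)\ge h-(s-1)t\ge0$ by Proposition \ref{exc}. In the last two cases, $f_{ku}(W)=1-k\chi(W,u)>0$.

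\emph{Step 2: there is a decomposition $ku=\sum w_a$ into classes of positive rank such that}
\begin{enumerate}
\item[(i)] \emph{the slopes $\mu_a$ of the $w_a$ satisfy $|\mu_a-\mu|<d/3$;}
\item[(ii)] \emph{$\chi(w_a,w_b)=0$ whenever $\mu_a>\mu_b$;}
\item[(iii)] \emph{each $w_a$ has $\epsilon_a\ge0$ or is the class of an exceptional bundle of rank greater than $s$.}
\end{enumerate}
Take a generic sheaf in a component of $\cB_{d/3}(ku)$. Let $U_1,\dots,U_l$ be its Harder--Narasimhan factors for slope stability, and filter each $U_i$ with torsion free slope stable factors. All slopes are at distance less than $d/3$ from $\mu$, so all groups $\Ext^2$ among these sheaves vanish. As in Lemma \ref{codim}, the Harder--Narasimhan stratum has codimension at least $-\sum_{i<j}\chi(U_i,U_j)$. By genericity, $\sum_{i<j}\chi(U_i,U_j)\ge0$. On the other hand, stable factors $A,B$ with $\mu_A>\mu_B$ have $\chi(A,B)\le0$. Hence $\chi(A,B)=0$ for all such pairs, and $\chi(B,A)>0$ by \eqref{skew}.

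If $U_i$ has no exceptional factor of rank at most $s$, we take its stable factors as classes $w_a$. Otherwise we take $U_i$ itself, and we must check that $\chi(U_i,U_i)\le0$. In this case all exceptional factors $G$ of $U_i$ have rank at most $s$, since the slope determines the rank. If $\mu_G\ge\mu$, then \eqref{cond} and the previous paragraph give
\[ 0\ge\chi(G,ku)\ge\chi(G,U_i). \]
If $\mu_G\le\mu$, they give $0\ge\chi(ku,G)\ge\chi(U_i,G)=\chi(G,U_i)$.

Now let $A$ be a factor of $U_i$ which is not exceptional, so that $\chi(A,A)\le0$. If $B\not\cong A$ is another factor of $U_i$, then $\Hom(A,B)$ or $\Hom(B,A)$ vanishes. Thus $\chi(A,B)=\chi(B,A)\le0$, and $\chi(A,U_i)\le0$. Summing over all factors gives $\chi(U_i,U_i)\le0$.

\emph{Step 3: no point of $\Gamma=c\cdot H/s+d\ZZ$ lies strictly between two of the $\mu_a$.} If $w_a$ is exceptional of rank $r_a>s$, then $\mu_a$ has denominator $r_a$. So its distance from $\Gamma$ is at least $1/(sr_a)$. By (iii), every $w_a$ therefore satisfies
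\[ -2\epsilon_a\le\frac s{s+1}\operatorname{dist}(\mu_a,\Gamma)\qquad\text{and}\qquad-2\epsilon_a\le\frac1{(s+1)^2}. \]
Suppose that a point of $\Gamma$ lies strictly between $\mu_b<\mu_a$, and put $y=\mu_a-\mu_b$. By (ii) and \eqref{RR},
\[ y(1-y/d)=2\psi(y)\le-2\epsilon_a-2\epsilon_b\le\min\Bigl\{\frac{sy}{s+1},\ \frac2{(s+1)^2}\Bigr\}. \]
The first bound gives $y\ge d/(s+1)$, and (i) gives $y<2d/3\le ds/(s+1)$. On this interval, $2\psi(y)\ge ds/(s+1)^2$. This contradicts the second bound, because $ds\ge3$.

\emph{Step 4: conclusion.} By Step 3, after adding a multiple of $sK$ to $c$, we may assume that $0\le c\cdot H/s-\mu_a\le d$ for all $a$. Let $w\in K(X)_\QQ$ have rank one, $\nu_w=c/s$ and $\epsilon_w=0$. On classes with slopes in this interval, $\langle w,\cdot\,\rangle=-\chi(w,\cdot\,)$ is additive. Hence
\[ kr\bigl(\epsilon_u+\Phi(c/s-\nu)\bigr)=\sum_ar_a\bigl(\epsilon_a+\Phi(c/s-\nu_a)\bigr). \]
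The terms with $\epsilon_a\ge0$ are nonnegative. The other terms are positive, since $\psi\bigl(1/(sr_a)\bigr)>1/(2r_a^2)$ for $r_a>s$. This proves the inequality. If the sum vanishes, then every $\nu_a$ lies in $c/s+\ZZ K$. By (i), the $\nu_a$ all coincide, so they equal $\nu$. Thus $\Phi(c/s-\nu)=0$ and $\epsilon_u=0$.
\end{proof}

\section{The stable range of the Betti numbers}\label{s6}

We now combine the estimates.

\begin{thm}\label{main}
Let $X$ be a del Pezzo surface, let $H=-K$, and let $v$ have rank $r\ge2$ and discriminant $\Delta>\frac12$. Stable sheaves of class $v$ exist if and only if $h(v)\ge0$. In that case the odd intersection cohomology of $M(v)$ vanishes, and
\[ Ib_{2N}(M(v))=b^\infty_{2N}\ \text{ for }N\le h(v),\qquad Ib_{2N}(M(v))<b^\infty_{2N}\ \text{ for }N>h(v). \]
\end{thm}

\begin{proof}
Since $\epsilon>0$, the integers $\langle G,v\rangle$ are at least $-r/2$. So the infimum $h=h(v)$ is attained. If stable sheaves exist, Propositions \ref{IH} and \ref{rel} give the vanishing, the inequality $h\ge0$, and the statement for $N>h$.

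Conversely, assume that $h\ge0$, and choose $F$ as in Proposition \ref{exc}. By Proposition \ref{crit}, it remains to show that $f_v(W)>h$ for every test sheaf $W$ of rank $s\le r/2$. If $W$ is exceptional, then $f_v(W)=1-\chi(W,v)>h$ by Proposition \ref{exc}. If $s=1$, then $f_v(W)\ge f_v(W^{\vee\vee})>h$ by \eqref{f}. In the remaining cases $s\ge2$ and $\epsilon_W\ge0$, so
\[ f_v(W)\ge rs\bigl(\epsilon+\phi(\xi_W)\bigr). \]
If $W$ is in the window, the right side exceeds $h$ by Proposition \ref{key}. Otherwise $\phi(\xi_W)\ge d/8$, and it exceeds $h$ by Lemma \ref{cover}.
\end{proof}

If $\Delta\le\frac12$ and stable sheaves exist, then $M(v)$ is irreducible of dimension $1+2r^2\epsilon\le1$. Since $b_2^\infty\ge2$, only degree zero is in the stable range. So the stable range is now known for every class of rank at least two.

\begin{cor}\label{linear}
Let $X$ be a del Pezzo surface, $H=-K$ and $N\ge r/2$. Then $2N$ is in the stable range of $v$ if and only if $c_2\ge N+C$. On $\PP^2$, if $c_1$ has degree $a$ with $|a|\le r/2$, then $C=r+\frac12|a|(|a|-3)$.
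\end{cor}

\begin{proof}
The condition says that $h_1\ge N$, and it is necessary by Proposition \ref{rel}. If it holds, Lemma \ref{cover} gives $\epsilon\ge h_1/r-\frac18>0$. An exceptional bundle of rank at least two then has
\[ \langle G,v\rangle\ge r\bigl(2\epsilon-\tfrac14\bigr)\ge2h_1-\tfrac r2\ge h_1 . \]
So $h(v)=h_1$, and Theorem \ref{main} applies. On $\PP^2$, the minimum $h_1$ is attained by $\langle\cO,v\rangle=c_2-r-\frac12|a|(|a|-3)$.
\end{proof}

We return to an arbitrary rational surface, and put $C^+=\frac{r-1}{2r}c_1^2+r\delta$.

\begin{thm}\label{uniform}
Let $X$ be a rational surface, let $K\cdot H<0$, and let $r\ge2$ and $N\ge0$. If $c_2\ge N+\lfloor C^+\rfloor$, then $2N$ is in the stable range of $v$.
\end{thm}

\begin{proof}
Put $z=c_2-C^+=r(\Delta-\delta)$, so that $z>N-1$. Let $W$ be a test sheaf of rank $s\le r/2$. The Hodge index theorem gives $\eta_W^2\le\kappa^2/(4H^2)$, that is, $\phi(\xi_W)\ge1-\delta$. Bogomolov's inequality gives $\epsilon_W\ge-\frac12$. By \eqref{f},
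\begin{equation}\label{bog}
f_v(W)\ge sz+s^2=z+1+(s-1)(z+s+1).
\end{equation}
This is greater than $N$, and Proposition \ref{crit} applies.
\end{proof}

\begin{thm}\label{other}
Let $X$ be a rational surface having a ruling with $(K+F)\cdot H\le0$, and let $r\ge2$. Assume that every line bundle $L$ of slope $\mu$ satisfies $\xi_L\cdot K=0$. For $N\ge2(C^+-C)$, the degree $2N$ is in the stable range of $v$ if and only if $c_2\ge N+C$.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{rel}. Assume that it holds. A test sheaf of rank one has $f_v(W)\ge f_v(W^{\vee\vee})\ge h_1+1>N$, by Lemma \ref{shift}. Moreover $z=c_2-C^+\ge N/2$. So \eqref{bog} gives $f_v(W)\ge2z+4>N$ for test sheaves of rank $2\le s\le r/2$. We conclude by Proposition \ref{crit}.
\end{proof}

The assumption on line bundles holds if $r\nmid c_1\cdot H$, or if $H$ is generic in the sense that $\xi_L\cdot H=0$ forces $\xi_L=0$. A suitable ruling exists for every ample $H$ if $3\le K^2\le8$, because $-K-F$ is then effective by Riemann--Roch. This includes all Hirzebruch surfaces. It also exists on del Pezzo surfaces of degree two, where one of the rulings $F$ and $-2K-F$ works.

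We end with some examples.

On any anticanonically polarized del Pezzo surface, take $c_1=0$. Then $-\chi(\cO,v)=c_2-r$ and $C^+=r$. By Theorem \ref{uniform} and Proposition \ref{rel}, the exact condition is $c_2\ge N+r$ for all $N\ge0$. So the constant in Theorem \ref{uniform} cannot be lowered in general.

On $\PP^2$, for $(r,a)=(3,-1)$ and $(4,1)$, the best bound proved in \cite{Man} is $c_2\ge N+5$. For $N\ge2$, Corollary \ref{linear} gives the exact conditions $c_2\ge N+2$ and $c_2\ge N+3$, respectively. The first is the pattern noted in \cite{Man} in the tables of \cite{Ma11}.

Finally, exceptional bundles of higher rank cannot be omitted from Theorem \ref{main}. On $\PP^2$, take $(r,a)=(4,-2)$. Then $h_1=c_2-3$, while $G=\Omega_{\PP^2}(1)$ has $-\chi(G,v)=2c_2-8$. For $c_2=4$ we get $h(v)=0<h_1$. So $Ib_2$ has not reached its stable value, although no line bundle obstructs it.

\end{document}
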